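# A short proof of the existence of Klein–Gordon breathers with exponentially small tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. Lu proved that $u_{tt}=u_{xx}-u+f(u)$, with an odd analytic focusing nonlinearity, has time-periodic solutions of amplitude $\epsilon$ whose spatial tails are $O(e^{-c/\epsilon})$ for some $c>0$. We give a short, self-contained proof. It consists of an explicit iteration, one energy inequality, and shooting in one real parameter. It uses no normal forms and no invariant manifolds, and it yields every $c<\sqrt2\,\pi$.

## 1. Introduction

Consider
$$u_{tt}=u_{xx}-u+f(u),\qquad (x,t)\in\mathbb R^2, \tag{1}$$
under the standing hypothesis of [5]:

**(H)** $f$ is real, odd and analytic near $0$, with $f'(0)=0$ and $f'''(0)>0$.

Put $\omega=\sqrt{1-\epsilon^2}$ and $\alpha=4/\sqrt{f'''(0)}$. Norms in $t$ are taken over one period. As in [5], solutions are understood in $C(\mathbb R_x;H^1_t)\cap C^1(\mathbb R_x;L^2_t)$.

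**Theorem.** *Assume (H) and let $0<c<\sqrt2\,\pi$. There are $\epsilon_0,C>0$ such that, for every $\epsilon\in(0,\epsilon_0)$, equation (1) has a family of distinct solutions indexed by a ball in an infinite-dimensional Hilbert space. They are odd and $2\pi/\omega$-periodic in $t$, even in $x$, and satisfy*
$$\big\|u(x,t)-\alpha\epsilon\operatorname{sech}(\epsilon x)\sin\omega t\big\|_{H^1_t}\le C\epsilon^2e^{-\epsilon|x|/2}+Ce^{-c/\epsilon}\qquad(x\in\mathbb R).$$
*In particular, $u$ has amplitude of exact order $\epsilon$, and $\|u(x,\cdot)\|_{H^1_t}\le Ce^{-c/\epsilon}$ for $|x|\ge 2c/\epsilon^2$.*

This contains the Main Theorem of [5]. (That statement prints $f(0)=0$ where hypothesis (H), used in its proof, has $f'(0)=0$.)

### Previous results

Segur and Kruskal [9] predicted the exponentially small tails by formal asymptotics. Groves and Schneider [3] constructed related modulating pulses with nonzero carrier wave number. I know of two earlier proofs for the present problem.

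* **Lu [5]** obtains an unspecified $c>0$. He performs $O(1/\epsilon)$ symplectic partial normal form transformations. Building on [6], he then constructs stable, unstable, center, center-stable and center-unstable manifolds with estimates uniform in $\epsilon$. He intersects the last two by an energy argument of Shatah and Zeng [10].
* **Gomide, Guardia, Seara and Zeng [2, §1.2]** have the best quantitative result. They obtain tails bounded by $C\epsilon^{-1}e^{-\sqrt2\pi/\epsilon}$ and, for generic $f$, a lower bound with the same exponent. They estimate the splitting of the stable and unstable manifolds by analytic continuation, and then analyze the center-stable and center-unstable manifolds.

### What is new

The contribution is the proof, which has two steps.

1. A modified Newton iteration, applied to a single function on the real line, gives an even, localized approximate solution with exponentially small residual (§3). This replaces the normal forms of [5] and the splitting analysis of [2].
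2. We solve the Cauchy problem in $x$ with even data close to the approximate solution. As long as the first harmonic of the error is small, an energy inequality makes all its other harmonics much smaller. The first harmonic then obeys a scalar differential inequality, and shooting keeps it small forever (§4). This replaces the invariant manifolds and their intersection.

Beyond elementary analysis, we use only local well-posedness for a wave equation with a Lipschitz nonlinearity. We do not recover the endpoint exponent or the lower bound of [2].

The ingredients have classical antecedents. Iterating $O(1/\epsilon)$ times to gain an exponential goes back to Neishtadt [7]. Reflection symmetry is used in [3, 4], and positivity of the energy on the oscillatory modes in [3, 5, 10]. The shooting is the one-dimensional case of Ważewski's principle [11]. See [1] for its combination with energy estimates in another setting.

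## 2. Setting

Fix $a$ and $b$ with
$$0<a<\pi/2,\qquad c<b<\sqrt8\,a,$$
and put $\eta=e^{-c/\epsilon}$. Constants $C$, and the threshold below which $\epsilon$ is taken, depend only on $f,a,b,c$. In particular they do not depend on the indices $n,j$ below.

### Rescaling

Set $u=\alpha\epsilon\,w(y,\theta)$ with $y=\epsilon x$ and $\theta=\omega t$, and write $'=\partial_y$. Then (1) becomes
$$\mathcal R(w):=w''+Bw+g(w)=0,\qquad B=-\epsilon^{-2}(1+\omega^2\partial_\theta^2), \tag{2}$$
where, if $f(u)=\sum f_ku^k$,
$$g(w)=\frac{f(\alpha\epsilon w)}{\alpha\epsilon^3}=\tfrac83w^3+\tilde g(w),\qquad \tilde g(w)=\sum_{k\ge5}f_k\alpha^{k-1}\epsilon^{k-3}w^k .$$

For $2\pi$-periodic functions of $\theta$ put $\langle v,w\rangle=\frac1\pi\int_0^{2\pi}vw\,d\theta$ and $|v|_{L^2}^2=\langle v,v\rangle$. Let $|\cdot|_{H^1}$ be the usual norm, multiplied by a constant so that $|vw|_{H^1}\le|v|_{H^1}|w|_{H^1}$.

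Let $X^m$ be the closed span in $H^m$ of the functions $\sin k\theta$ with $k$ odd. It is characterized by $w(-\theta)=w(\theta+\pi)=-w(\theta)$, and $g$ preserves these symmetries. Let $P$ be the orthogonal projection onto $\sin\theta$ and let $Q=I-P$. Since $B\sin k\theta=\epsilon^{-2}(k^2\omega^2-1)\sin k\theta$, we have $BP=-P$, and for $q\in QX^1$,
$$|B^{-1}q|_{H^1}\le\frac{\epsilon^2|q|_{H^1}}{8-9\epsilon^2}\le\Big(\frac{a\epsilon}{b}\Big)^2|q|_{H^1},\qquad C^{-1}|q|_{H^1}^2\le\epsilon^2\langle Bq,q\rangle\le C|q|_{H^1}^2. \tag{3}$$

The first approximation is $w_0=S\sin\theta$, where $S=\operatorname{sech}y$. From $S''=S-2S^3$ and $4\sin^3\theta=3\sin\theta-\sin3\theta$ we get
$$\mathcal R(w_0)=-\tfrac23S^3\sin3\theta+\tilde g(w_0). \tag{4}$$

### Norms

For $w\in C^n(\mathbb R;H^1)$, and likewise for scalar functions, define
$$\|w\|_n=\sum_{k=0}^n\frac{a^k}{k!}\,\sup_{y\in\mathbb R}e^{|y|/2}\,|\partial_y^kw(y)|_{H^1}.$$
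These norms are complete and increase with $n$. They satisfy
$$\|vw\|_n\le\|v\|_n\|w\|_n,\qquad \|w''\|_{n-2}\le (n/a)^2\|w\|_n,\qquad \|S\|_n+\|w_0\|_n\le C. \tag{5}$$
The first inequality is Leibniz' rule, and the second is immediate from the definition. For the third, fix $a_1\in(a,\pi/2)$. Cauchy's estimate on discs of radius $a_1$ gives $|S^{(k)}(y)|\le Ck!\,a_1^{-k}e^{-|y|}$.

### The linearization at $w_0$

**Lemma 1.** *Let $\|\cdot\|$ denote either $\|\cdot\|_n$ or the $H^1$ norm at a fixed $y$. Suppose that $w$ and $w+d$ are $X^1$-valued and lie within $\sqrt\epsilon$ of $w_0$ in this norm. Then $D=g(w+d)-g(w)$ satisfies*
$$\|D\|\le C\|d\|,\qquad \|PD-6S^2Pd\|\le C\sqrt\epsilon\,\|Pd\|+C\|Qd\|.$$

*Proof.* The norm is submultiplicative, so $\|(w+d)^k-w^k\|\le kC^{k-1}\|d\|$. Hence $\tilde g$ contributes at most $C\epsilon^2\|d\|$ to $D$. The cubic term contributes $\frac83\big((w+d)^2+(w+d)w+w^2\big)d$. Therefore
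$$\|D-8w_0^2d\|\le C\sqrt\epsilon\,\|d\|.$$
It remains to note that $P(8w_0^2\,Pd)=6S^2Pd$. ∎

The first harmonic is thus governed by
$$L=\partial_y^2-1+6S^2 .$$
Direct computation gives $LS'=0$, $L\big((yS)'\big)=2S$ and $L\cosh y=6S$. So the kernel of $L$ is spanned by
$$\phi=-S'\quad\text{(odd)},\qquad \psi=\tfrac32(yS)'-\tfrac12\cosh y\quad\text{(even)}.$$
We have $\psi(0)=1$ and $\psi\phi'-\psi'\phi=1$. For $y\ge0$,
$$|\phi|+|\phi'|\le Ce^{-y},\qquad|\psi|+|\psi'|\le Ce^{y},\qquad \psi\le1,\qquad\psi(+\infty)=-\infty. \tag{6}$$

**Lemma 2.** *For every even scalar function $h$ with $\|h\|_n<\infty$, the equation $Lv=h$ has an even solution $v=:L^{-1}h$ with $\|v\|_n\le C\|h\|_n$.*

*Proof.* For $y\ge0$ set
$$v(y)=\phi(y)\int_0^y\psi h+\psi(y)\int_y^\infty\phi h .$$
Then $Lv=h$ and $v'(0)=0$, so $v$ extends to an even solution. By (6), $\|v\|_1\le C\|h\|_0$. For $2\le k\le n$, the equation $v''=(1-6S^2)v+h$ and (5) give
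$$\|v\|_k-\|v\|_{k-1}\le\frac{a^2}{k(k-1)}\|v''\|_{k-2}\le\frac C{k^2}\big(\|v\|_{k-1}+\|h\|_n\big).$$
Hence $\|v\|_n+\|h\|_n\le(\|v\|_1+\|h\|_n)\prod_{k\ge2}(1+C/k^2)$, and the product converges. ∎

We let $L$ and $L^{-1}$ act on $h(y)\sin\theta$ through the coefficient $h$.

## 3. An exponentially accurate approximate solution

**Proposition 3.** *There is $W\in C^2(\mathbb R;X^1)\cap C(\mathbb R;X^3)$, even in $y$, with*
$$\|W-w_0\|_2\le C\epsilon,\qquad\|\mathcal R(W)\|_0\le\epsilon\eta .$$

*Proof.* Let $J=\lfloor c/(2\epsilon)\rfloor$. Starting from $w_0$, write $R_j=\mathcal R(w_j)$ and define
$$w_{j+1}=w_j+d_j,\qquad d_j=-L^{-1}PR_j-B^{-1}QR_j\qquad(0\le j<J).$$
Each step loses two derivatives in $y$. We therefore put $n_j=2(J-j)$ and measure the residual by
$$r_j=\|PR_j\|_{n_j}+\epsilon\|QR_j\|_{n_j}.$$
By (4) and (5), $r_0\le C\epsilon$. By Lemma 2 and (3),
$$\|Pd_j\|_{n_j}\le Cr_j,\qquad\|Qd_j\|_{n_j}\le(a/b)^2\epsilon\,r_j. \tag{7}$$

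With $D_j=g(w_{j+1})-g(w_j)$ we have $R_{j+1}=R_j+d_j''+Bd_j+D_j$. By the choice of $d_j$, this says
$$PR_{j+1}=PD_j-6S^2Pd_j,\qquad QR_{j+1}=Qd_j''+QD_j .$$
Suppose that $w_j$ and $w_{j+1}$ lie within $\sqrt\epsilon$ of $w_0$ in the norm $\|\cdot\|_{n_j}$. Then Lemma 1, (5) and (7) give
$$r_{j+1}\le\Big(\big(\epsilon n_j/b\big)^2+C\sqrt\epsilon\Big)r_j . \tag{8}$$
The first term comes from $\epsilon\|Qd_j''\|_{n_j-2}$, and the second covers everything else. Since $\epsilon n_j\le c<b$, the factor in (8) is at most $c/b$ for small $\epsilon$.

The supposition now follows by induction. If $r_i\le(c/b)^ir_0$ for all $i\le j$, then (7) gives
$$\sum_{i\le j}\|d_i\|_{n_j}\le C\sum_{i\le j}r_i\le C\epsilon\le\sqrt\epsilon .$$
So (8) holds at step $j$, and $r_{j+1}\le(c/b)^{j+1}r_0$.

Take $W=w_J$. The last display with $j=J-1$ gives $\|W-w_0\|_2\le C\epsilon$. Each $d_j$ is even in $y$. It lies in $C(\mathbb R;X^3)$ because $B^{-1}$ gains two derivatives in $\theta$.

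Finally, multiply the inequalities (8). For any fixed $\delta>0$ and all small $\epsilon$,
$$\epsilon\log r_J\le\epsilon\sum_{m=1}^J\log\Big(\frac{(2m\epsilon)^2}{b^2}+\delta\Big).$$
As $\epsilon\to0$, this Riemann sum tends to $\frac12\int_0^c\log(\xi^2/b^2+\delta)\,d\xi$. As $\delta\downarrow0$, the integral expression decreases to
$$\int_0^c\log(\xi/b)\,d\xi=-c-c\log(b/c)<-c .$$
Hence $r_J\le e^{-c_1/\epsilon}$ for some $c_1>c$ and all small $\epsilon$. Thus $\|\mathcal R(W)\|_0\le r_J/\epsilon\le\epsilon\eta$. ∎

## 4. Proof of the Theorem

Write $R=\mathcal R(W)$. The function $w=W+v$ solves (2) if and only if
$$v''+Bv+g(W+v)-g(W)+R=0. \tag{9}$$
Decompose
$$v=\eta\,(z\sin\theta+q),\qquad z(y)\in\mathbb R,\quad q(y)\in QX^1 .$$
Fix any $q_0\in QX^1$ with $|q_0|_{H^1}\le\epsilon$. This will index the family. For $|s|\le\frac12$, solve (9) on $y\ge0$ with data
$$z(0)=s,\qquad q(0)=q_0,\qquad v'(0)=0 .$$

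We use the standard local theory [8, Ch. 6]. The linear equation $v''+Bv=0$ generates a strongly continuous group on $X^1\times X^0$. The remaining terms of (9) are continuous in $y$ and uniformly Lipschitz in $v$ on the ball $|v|_{H^1}\le2$, with values in $X^1$. So there is a unique local solution $v\in C(X^1)\cap C^1(X^0)$. It can be continued as long as $|v|_{H^1}\le1$, and it depends continuously on $s$ on compact intervals of existence. The coefficient $z$ is $C^2$.

Let $[0,T)$, with $T=T(s)\in(0,\infty]$, be the largest interval on which the solution exists and satisfies $|z|<1$ and $|q|_{H^1}<1$.

### The energy inequality

**Lemma 4.** *On $[0,T)$,*
$$|v'|_{L^2}\le C\eta,\qquad|q|_{H^1}\le C\epsilon,\qquad|Lz|\le C\sqrt\epsilon .$$
*Consequently, if $T<\infty$, the solution continues beyond $T$ and $|z(T)|=1$.*

*Proof.* On $[0,T)$ we have $|v|_{H^1}\le C\eta$. Rewrite (9) as
$$v''+Bv+g(v)=F,\qquad F=g(W)+g(v)-g(W+v)-R. \tag{10}$$
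Since $g(0)=0$ and the second derivative of $g$ is bounded on the relevant range, we have $|F|\le C|W||v|+|R|$ pointwise. Proposition 3 then gives $|F|_{L^2}\le C\eta e^{-y/2}$.

Let $G(\xi)=\int_0^\xi g$ and
$$E(v)=|v'|_{L^2}^2+\langle Bv,v\rangle+2\langle G(v),1\rangle .$$
The energy identity for (10) is $\frac{d}{dy}E(v)=2\langle F,v'\rangle$. At this regularity it follows by summing the integrated identities for the Fourier modes. By (3) and $|q_0|_{H^1}\le\epsilon$, we have $E(v)\le C\eta^2$ at $y=0$. Moreover,
$$N^2:=|v'|_{L^2}^2+\eta^2\langle Bq,q\rangle=E(v)+\eta^2z^2-2\langle G(v),1\rangle\le E(v)+C\eta^2 .$$
If $M$ is the maximum of $N$ on an interval $[0,T_1]\subset[0,T)$, it follows that
$$M^2\le C\eta^2+CM\int_0^\infty\eta e^{-y/2}\,dy\le C\eta^2+C\eta M .$$
So $M\le C\eta$. With (3), this proves the first two bounds.

For the third, put $D=g(W+v)-g(W)$ and apply $P$ to (9):
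$$\eta\,(Lz)\sin\theta=-(PD-6S^2Pv)-PR .$$
Both $W$ and $W+v$ are within $C\epsilon$ of $w_0$ in $H^1$, so Lemma 1 applies at each $y$. It bounds the right side by $C\sqrt\epsilon\,\eta+C\epsilon\eta$. ∎

### Shooting

We claim that $T(s)=\infty$ for some $s$. Variation of constants, (6) and Lemma 4 give
$$|z(y)-s\psi(y)|=\Big|\int_0^y\big(\phi(y)\psi(\xi)-\psi(y)\phi(\xi)\big)Lz(\xi)\,d\xi\Big|\le C\sqrt\epsilon\,e^y$$
on $[0,T)$. Fix $\sigma\in(0,\frac12]$ with $\sigma|\psi|\le\frac12$ on $[0,2]$, and then $Y>2$ with $\sigma\psi(Y)\le-2$. These are absolute constants, so for small $\epsilon$,
$$|z-s\psi|\le\tfrac14\quad\text{on }[0,\min(T,Y)]. \tag{11}$$
Consider the disjoint sets
$$I_\pm=\{s\in[-\sigma,\sigma]:\ T(s)<\infty,\ z(T(s))=\pm1\}.$$

*Both sets are nonempty.* For $s=\sigma$, (11) forces $T\le Y$. Since $\psi\le1$, it also gives $z(T)\le\frac34$. Hence $\sigma\in I_-$. In the same way, $-\sigma\in I_+$.

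*Both sets are open in $[-\sigma,\sigma]$.* Let $s\in I_+$. By (11) and the choice of $\sigma$, we have $T>2$, and therefore $6S(T)^2<\frac12$. Lemma 4 gives
$$z''(T)\ge1-6S(T)^2-C\sqrt\epsilon>0 .$$
Because $z<1$ before $T$, we have $z'(T)\ge0$, and $T$ is not a local minimum of $z$. Hence $z'(T)>0$. So for some $T_1>T$ we have $z(T_1)>1$ and $z>-1$ on $[0,T_1]$. These two conditions persist for nearby $s$, and by Lemma 4 they imply membership in $I_+$. The argument for $I_-$ is the same.

Since $[-\sigma,\sigma]$ is connected, some $s$ lies in neither set. For this $s$, Lemma 4 gives $T(s)=\infty$.

### Conclusion

For this $s$ we have $|v|_{H^1}\le C\eta$ on $[0,\infty)$. As $W$ and $R$ are even and $v'(0)=0$, the even extension of $v$ solves (9) on $\mathbb R$. Thus $w=W+v$ is an $X^1$-valued solution of (2), even in $y$, with
$$|w(y)-w_0(y)|_{H^1}\le C\epsilon e^{-|y|/2}+C\eta\qquad(y\in\mathbb R).$$
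Different $q_0$ give different solutions, since $Qw(0)=QW(0)+\eta q_0$. The functions $u(x,t)=\alpha\epsilon\,w(\epsilon x,\omega t)$ have all the stated properties. This proves the Theorem. ∎

**Remark.** If $q_0\in X^3$, for example if $q_0=0$, then $u$ is a classical $C^2$ solution. Indeed, $w(0)\in X^3$ and $w'(0)=0$. Duhamel's formula for (2) gains one derivative in $\theta$, and applying it twice gives $w\in C(X^3)\cap C^1(X^2)\cap C^2(X^1)$.

## 5. Complement: the tails approach exact small solutions

This section is not needed for the Theorem. Lu also shows, in the last section of [5], that his solutions converge to exponentially small solutions of the equation. That property too can be proved directly.

**Proposition 5.** *For each $w=W+v$ constructed above, there is a solution $w_+$ of (2) on all of $\mathbb R$ with $\sup_y|w_+|_{H^1}\le C\eta$ and*
$$|w-w_+|_{H^1}+|w'-w_+'|_{L^2}\le Ce^{-y/2}\qquad(y\ge0).$$
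*By evenness, $w$ approaches $w_+(-y)$ as $y\to-\infty$.*

*Proof.* Let $Z$ be the space of continuous $h:\mathbb R\to X^1$ with finite norm $\sup_ye^{y/2}|h|_{H^1}$. The operator
$$Kh(y)=-\frac12\int_{\mathbb R}e^{-|y-\xi|}Ph(\xi)\,d\xi+\int_y^\infty\frac{\sin\big((\xi-y)\sqrt B\big)}{\sqrt B}\,Qh(\xi)\,d\xi$$
is a right inverse of $\partial_y^2+B$. Both $K$ and $\partial_yK$ are bounded on $Z$, uniformly in $\epsilon$. The function $F$ in (10) satisfies $|F|_{H^1}\le C|W|_{H^1}+|R|_{H^1}$, so $\|F\|_Z\le C$.

Let $\hat g=g\circ\rho$, where $\rho$ is the radial retraction of $X^1$ onto the ball of radius $\sqrt\eta$. Then $\hat g$ is bounded by $C\eta^{3/2}$, has Lipschitz constant at most $C\eta$, and satisfies $\hat g(v)=g(v)$. The contraction principle gives $d\in Z$ with
$$d=K\big(\hat g(v)-\hat g(v+d)-F\big),\qquad\|d\|_Z+\|d'\|_Z\le C .$$
So $w_+=v+d$ solves $w_+''+Bw_++\hat g(w_+)=0$, and $w-w_+=W-d$ decays as claimed.

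It remains to show that the retraction is never active. We have $(\partial_y^2-1)Pw_+=O(\eta^{3/2})$ and $Pw_+=O(e^{|y|/2})$. Hence $|Pw_+|_{H^1}\le C\eta^{3/2}$ on $\mathbb R$.

For large $y$, Lemma 4 and the decay of $d,d'$ give $|w_+|_{H^1}\le C\eta$ and $E(w_+)\le C\eta^2$. Let $(y_0,\infty)$ be the largest interval of this form on which $|w_+|_{H^1}<\sqrt\eta$. There $E(w_+)$ is constant, so
$$\langle BQw_+,Qw_+\rangle\le E(w_+)+|Pw_+|_{L^2}^2+C|w_+|_{H^1}^4\le C\eta^2 .$$
By (3), $|w_+|_{H^1}\le C\eta$ on $(y_0,\infty)$. This forces $y_0=-\infty$. ∎
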